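\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Lthm}{Theorem}
\renewcommand{\theLthm}{\Alph{Lthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\title{A short proof of the degree bound for curves on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Church and Zhao on the degrees of curves on a general complete intersection. The tools are Chow varieties, Krull's principal ideal theorem and elementary estimates for Hilbert functions. The proof also shows that in large multidegree the curves of least degree are linear sections, which answers a question of the same authors.
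\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A projective variety of degree $D$ contains curves of degree $D$, namely its linear sections. Special varieties also contain much smaller curves, such as lines. Chen, Church and Zhao \cite{CCZ} showed that a general complete intersection of large multidegree has no curve of degree less than its own. Our purpose is to prove their theorem using only classical projective geometry.

\subsection*{Degrees of curves}
The following is \cite[Theorem A]{CCZ}, with a smaller constant in the second part. For $n,r\ge1$, put
\[ N \coloneqq n+r, \qquad N_0 \coloneqq (4N\cdot N!)^{2r+3}. \]

\begin{Lthm}[Chen--Church--Zhao]\label{thm:A}
Let $X\subseteq\P^{n+r}$ be a general complete intersection of dimension $n\ge1$ and multidegree $(d_1,\dots,d_r)$, and let $C\subseteq X$ be any curve.
\begin{enumerate}[\normalfont(a)]
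\item If all $d_i\ge 2n-1$, then $\deg C\ge (d_1-2n+2)\cdots(d_r-2n+2)$.
\item If all $d_i\ge N_0$, then $\deg C\ge d_1\cdots d_r$.
\end{enumerate}
\end{Lthm}

\noindent Since $4N\cdot N!\le 4N^N\le 2^{N^2}$, we have $N_0\le 2^{5rN^2}$. The constant given in \cite{CCZ} is $2^{27rN^2}N^{6N}$.

The problem goes back to the conjectures of Griffiths and Harris \cite{GH}, who sought a Noether--Lefschetz theorem for curves on hypersurfaces in $\P^4$. Wu \cite{Wu} proved the degree bound in that case. Chen and Yang \cite{CY} treated hypersurfaces of every dimension, in the optimal range $d\ge 2n$, by means of genus bounds. In arbitrary dimension and codimension, the only earlier proof that we know is the one in \cite{CCZ}. It has three substantial inputs:
\begin{enumerate}[(1)]
\item a matching condition for stable maps to a normal crossings degeneration, which comes from relative Gromov--Witten theory and is proved there in an appendix by Swaminathan;
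\item the Grassmannian technique of Riedl and Yang \cite{RY};
\item Paulsen's divisibility theorem \cite{Paulsen}, which builds on Koll\'ar's counterexamples to the integral Hodge conjecture, followed by an argument with products of primes.
\end{enumerate}
We replace (1) by the principal ideal theorem, and prove what is needed of (2) in two paragraphs. In place of (3) we use a parameter count.

\subsection*{Curves of low degree}
The parameter count identifies the curves of low degree, and this is how we obtain Theorem~\ref{thm:A}(b).

\begin{Lthm}\label{thm:B}
Let $\lambda\ge1$ be an integer, and let $X\subseteq\P^{n+r}$ be a general complete intersection of dimension $n\ge 1$ with all $d_i\ge\lambda^2N_0$. For every integral curve $C\subseteq X$ of degree at most $\lambda d_1\cdots d_r$, there is a variety $W\subseteq\P^{n+r}$ of dimension $r+1$ such that
\[ C\ =\ X\cap W \qquad\text{and}\qquad \deg C\ =\ d_1\cdots d_r\cdot\deg W. \]
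\end{Lthm}

\noindent For $\lambda=1$ the variety $W$ must be a linear space. This gives Theorem~\ref{thm:A}(b) and a positive answer to \cite[Question 6.7]{CCZ}. For $r=1$, and with a different constant, Theorem~\ref{thm:B} is due to Chen and Yang \cite{CY}.

\subsection*{Sketch of proofs and outline}
In \S\ref{sec:explicit} we prove Theorem~\ref{thm:A}(a). The strategy and the recursion in that section are those of \cite{CCZ}; our contribution is to shorten the proofs. One equation degenerates to a product $GL$, and a curve has to break accordingly. A one-parameter family of curves sweeps out a surface on which $GL$ is a function of the parameter. Each of $G$ and $L$ vanishes along a curve on this surface, and both curves must lie in the limit.

In \S\ref{sec:sharp} we prove Theorem~\ref{thm:B} by a different method. The forms of degree $k$ containing $C$ cut out a variety that depends on fewer than $Nh_C(k)$ parameters, where $h_C$ is the Hilbert function. A generic form of degree greater than $2Nk$ cannot vanish on such a variety. Hence these varieties have large dimension, which forces $h_C$ to grow quickly. As $h_C(k)\le k\deg C+1$ for all $k$, the function $h_C$ must be small at the start, and so $C$ lies on an $(r+1)$-fold $W$ of bounded degree. If $X\cap W$ were reducible, it would have a component too small for Theorem~\ref{thm:A}(a). Some consequences are collected in \S\ref{sec:complements}.

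Comparing a Hilbert function with the dimensions of base loci is a known technique: see Chardin--Philippon \cite{CP}, Walsh \cite{Walsh} and, for Hodge loci, Otwinowska \cite{Otw}. Our irreducibility step is an easy substitute for Benoist's Bertini theorem in families \cite{Benoist}. No results from these four papers are used.

\subsection*{Conventions}
We work over $\CC$. Varieties and curves are integral; Theorem~\ref{thm:A} for reducible curves follows by passing to a component. Intersections written with $\cap$ are set-theoretic, and $Z(\,\cdot\,)$ denotes a zero set. Let $R_k$ be the space of forms of degree $k$ in $x_0,\dots,x_N$. For a closed set $W\subseteq\P^N$, let $I_W(k)\subseteq R_k$ be the subspace of forms vanishing on $W$, and let $h_W(k)$ be its codimension. If $S$ is a variety and $F\in R_k\setminus I_S(k)$, then $S\cdot F$ is the cycle of degree $k\deg S$ cut out by $F$.

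We use the following basic properties of Chow varieties \cite[\S I.3]{Kollar}. The effective cycles $\Gamma$ of given dimension and degree in $\P^N$ form a projective algebraic set, and addition of cycles is a morphism. The conditions $q\in|\Gamma|$ and $|\Gamma|\subseteq Z(F)$ on the support are closed in $(q,\Gamma)$ and in $(F,\Gamma)$. The total support of a family of $1$-cycles over a smooth curve has pure dimension two. Finally, $F\mapsto S\cdot F$ is a morphism on $\P(R_k/I_S(k))$.

\section{Covering degree and the explicit bound}\label{sec:explicit}

In this section we first bound the degrees of curves through a general point, and then pass to all curves. Let $p=[1:0:\cdots:0]$. For $n\ge1$ and $\ul d=(d_1,\dots,d_r)$, let $V_n(\ul d)$ be the vector space of tuples $F=(F_1,\dots,F_r)$ of forms on $\P^{n+r}$ that have degrees $\ul d$ and vanish at $p$. A general member defines a smooth irreducible complete intersection.

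\begin{defn}
For $F\in V_n(\ul d)$, let $\mu(F)$ be the least degree of a curve $C$ with $p\in C\subseteq Z(F)$. The \emph{covering degree} $\cd_n(\ul d)$ is the maximum of $\mu$ on $V_n(\ul d)$. We allow $r=0$, in which case it equals $1$.
\end{defn}

The sets $\{\mu\le e\}$ are closed because Chow varieties are projective. Linear sections give $\mu(F)\le d_1\cdots d_r$ for general $F$, and hence for all $F$. So the maximum exists and is attained at a general $F$. Since any point can be moved to $p$, we also have:
\begin{enumerate}
\item[$(\ast)$] for arbitrary forms $F$ of degrees $\ul d$ on $\P^{n+r}$, every point of $Z(F)$ lies on a curve in $Z(F)$ of degree at most $\cd_n(\ul d)$.
\end{enumerate}

\subsection{Breaking curves}
We need only the following case of the recursion \cite[Theorem 3.3]{CCZ}.

\begin{lemma}\label{lem:break}
Let $n\ge2$ and $d_1\ge2$, and write $\ul d'=(d_2,\dots,d_r)$. Then
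\[ \cd_n(d_1,\ul d')\ \ge\ \min\big\{\cd_n(d_1-1,\ul d')+\cd_n(\ul d'),\ \ \cd_{n-1}(d_1-1,\ul d')\big\}. \]
\end{lemma}

\begin{proof}
Put $e=\cd_n(d_1,\ul d')$. Choose a general $(G,F_2,\dots,F_r)\in V_n(d_1-1,\ul d')$, and set
\[ L=x_N,\qquad Y=Z(F_2,\dots,F_r),\qquad X_t=Y\cap Z(GL-tx_0^{d_1}). \]
The sets $Y\cap Z(G)$, $Y\cap Z(L)$ and $Y\cap Z(G,L)$ are defined by general members of $V_n(d_1-1,\ul d')$, $V_n(\ul d')$ and $V_{n-1}(d_1-1,\ul d')$, respectively. Setting $x_0=1$, we regard $G$ and $L$ as nonzero functions on the variety $U=Y\setminus Z(x_0)$.

Consider the pairs $(q,\Gamma)$, where $q\in U$ and $\Gamma$ is an effective $1$-cycle of degree at most $e$ with
\[ q\ \in\ |\Gamma|\ \subseteq\ X_{G(q)L(q)}. \]
They form an algebraic set that is proper over $U$. By $(\ast)$ it surjects onto $U$, so one of its irreducible components does too. In that component, choose a curve that meets the fiber over $p$ and on which $G(q)L(q)$ is not identically zero. Its normalization is a smooth curve $T$ carrying a family $(q_s,\Gamma_s)$, with $q_0=p$ for some point $0\in T$. The function $t(s)=G(q_s)L(q_s)$ has finitely many zeros.

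The set $\Sigma=\{(s,y)\in T\times U : y\in|\Gamma_s|\}$ has pure dimension two, and on it
\[ G(y)L(y)\ =\ t(s). \]
By Krull's principal ideal theorem, $G$ vanishes along a curve in $\Sigma$ through $(0,p)$. Then $t$ vanishes along this curve, which therefore lies in the fiber $s=0$. Thus $\Gamma_0$ has a component $A$ with $p\in A\subseteq Y\cap Z(G)$. In the same way, it has a component $B$ with $p\in B\subseteq Y\cap Z(L)$.

If $A\ne B$, then $e\ge\deg A+\deg B\ge\cd_n(d_1-1,\ul d')+\cd_n(\ul d')$. If $A=B$, then this curve lies in $Y\cap Z(G,L)$, and $e\ge\cd_{n-1}(d_1-1,\ul d')$.
\end{proof}

\begin{theorem}\label{thm:covering}
If all $d_i\ge n$, then $\cd_n(\ul d)\ge(d_1-n+1)\cdots(d_r-n+1)$.
\end{theorem}

\begin{proof}
We induct on $\sum d_i$. The case $r=0$ is trivial. If $n=1$, a general $Z(F)$ is itself a curve of degree $d_1\cdots d_r$. Otherwise, put $P=\prod_{i\ge2}(d_i-n+1)$. By induction,
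\[ \cd_n(d_1-1,\ul d')\ge(d_1-n)P,\qquad \cd_n(\ul d')\ge P,\qquad \cd_{n-1}(d_1-1,\ul d')\ge(d_1-n+1)P, \]
where the first inequality holds trivially if $d_1=n$. Now apply Lemma~\ref{lem:break}.
\end{proof}

\subsection{From a general point to every point}
The idea of gaining one codimension with each hyperplane section is due to Riedl and Yang \cite{RY}. In our setting it has a direct proof.

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(a)}]
Put $b=\prod(d_i-2n+2)$ and $V_m=V_m(\ul d)$, and let $B_m\subseteq V_m$ be the closed set $\{\mu<b\}$. We claim that
\[ \codim B_m\ \ge\ 2n-m\qquad\text{for } n\le m\le 2n-1. \]
For $m=2n-1$ this is Theorem~\ref{thm:covering}. Suppose that it holds for $m+1$, but that $B_m$ has a component $B'$ of codimension at most $2n-m-1$. Setting the last variable to zero gives a linear surjection $\rho\colon V_{m+1}\to V_m$ with $\rho^{-1}(B_m)\subseteq B_{m+1}$. Comparing codimensions shows that $E=\rho^{-1}(B')$ is an irreducible component of $B_{m+1}$. The group of invertible linear substitutions in $x_1,\dots,x_{m+r+1}$ is connected and preserves $B_{m+1}$, so it preserves $E$. By construction, $E$ is stable under adding any tuple divisible by the last variable. It is therefore stable under adding any tuple divisible by $x_j$, for each $j\ge1$. Such tuples span $V_{m+1}$, so $E=V_{m+1}$. This contradicts $\codim B_{m+1}\ge1$ and proves the claim.

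Let $V$ be the space of all tuples of degrees $\ul d$ on $\P^N$, so that $\dim V_n=\dim V-r$. Consider the closed set of pairs $(q,F)\in\P^N\times V$ such that $q$ lies on a curve in $Z(F)$ of degree less than $b$. Its fibers over $\P^N$ are copies of $B_n$, so its dimension is at most $N+(\dim V-r-n)=\dim V$. Its nonempty fibers over $V$ contain curves, so it does not dominate $V$.
\end{proof}

\section{Hilbert functions and the sharp bound}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:B}, and with it Theorem~\ref{thm:A}(b). A closed set is \emph{defined over} a subfield $K\subseteq\CC$ if it has equations with coefficients in $K$, or equivalently if it is stable under $\Aut(\CC/K)$. When $K$ is algebraically closed, its irreducible components are then also defined over $K$. Transcendence degrees are taken over $\Q$ unless stated otherwise.

\subsection{Equations of low degree}
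We begin with a form of Castelnuovo's classical estimate.

\begin{lemma}\label{lem:growth}
Let $W$ be a projective variety of dimension at least $m$. For all integers $k,t\ge1$,
\[ h_W(tk)\ \ge\ \frac{t^m}{(m+1)!}\,h_W(k). \]
\end{lemma}

\begin{proof}
After a Veronese embedding we may assume $k=1$. Since $h_W(1)\ge m+1$, we have $h_W(1)-m\ge h_W(1)/(m+1)$. So it suffices to show that
\[ h_W(t)\ \ge\ \binom{t+m-1}{m}\big(h_W(1)-m\big). \]
For $m=0$ this holds for every nonempty closed set, because its Hilbert function is nondecreasing. For $m\ge1$, a general hyperplane section $W'$ spans a hyperplane in the span of $W$, and is irreducible if $m\ge2$ \cite[Proposition 18.10]{Harris}. Thus $h_{W'}(1)=h_W(1)-1$, and induction on $m$ gives
\[ h_W(u)-h_W(u-1)\ \ge\ h_{W'}(u)\ \ge\ \binom{u+m-2}{m-1}\big(h_W(1)-m\big). \]
Now sum over $1\le u\le t$.
\end{proof}

\begin{defn}
Let $C\subseteq\P^N$ be a curve and $k\ge1$. A \emph{$k$-hull} of $C$ is an irreducible component of $Z(I_C(k))$ that contains $C$. (It is $\P^N$ if $I_C(k)=0$.)
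\end{defn}

The main point is that a hull depends on few parameters.

\begin{lemma}\label{lem:hull}
Let $W$ be a $k$-hull of $C$. Then $h_W(t)=h_C(t)$ for $t\le k$, and $W$ is defined over a field of transcendence degree less than $h_C(2Nk)$.
\end{lemma}

\begin{proof}
If $G\in I_C(t)$ with $t\le k$, then every $x_j^{k-t}G$ vanishes on $W$, and hence so does $G$. This proves the first assertion.

By row reduction, $I_C(k)$ has a basis in which every element is a monomial plus a linear combination of $h_C(k)$ fixed monomials. So each form in the $\Q$-span of this basis has at most $h_C(k)$ coefficients outside $\Q$. Let $c=\codim W$. We choose $G_1,\dots,G_c$ in this $\Q$-span, one at a time, so that $G_{j+1}$ vanishes on no component of $Z(G_1,\dots,G_j)$ that contains $W$. This is possible: these components have codimension $j<c$, so none lies in $Z(I_C(k))$, and a $\Q$-vector space is not a finite union of proper subspaces.

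Now $W$ is a component of $Z(G_1,\dots,G_c)$. It is therefore defined over the algebraic closure of a field generated by at most $c\,h_C(k)$ numbers. Finally, $c\,h_C(k)<Nh_C(k)\le h_C(2Nk)$ by Lemma~\ref{lem:growth} with $m=1$.
\end{proof}

\subsection{Cutting by generic forms}
Next we show that a variety depending on few parameters meets generic forms well.

\begin{situation}\label{sit}
Let $F_1,\dots,F_r$ be forms of degrees $d_1,\dots,d_r$ whose coefficients, taken together, are algebraically independent over $\Q$. Let $K\subseteq\CC$ be a field of finite transcendence degree $\tau$. Write $K_i$ for the algebraic closure of the field generated by $K$ and the coefficients of $F_1,\dots,F_{i-1}$.
\end{situation}

\begin{lemma}\label{lem:cut}
In Situation~\ref{sit}, let $S\subseteq\P^N$ be a variety defined over $K_i$, and suppose that $h_S(j)>\tau$ for some $j<d_i$. Then:
\begin{enumerate}[\normalfont(a)]
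\item $F_i$ does not vanish on $S$;
\item if $\dim S\ge2$ and $S\cdot F_i=A+B$ with $A,B$ effective, then $A$ or $B$ has degree at most $j\deg S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d=d_i$. The coefficients of $F_i$ generate an extension of $K_i$ of transcendence degree at least $\dim R_d-\tau$. So any closed subset of $R_d$ that is defined over $K_i$ and contains $F_i$ has codimension at most $\tau$. The subspace $I_S(d)$ has codimension $h_S(d)\ge h_S(j)>\tau$, which proves (a).

For (b), let $\mathcal B\subseteq\P(R_d/I_S(d))$ be the set of $F$ for which $S\cdot F$ is a sum of two effective cycles of degrees $\deg A$ and $\deg B$. It is closed, being the preimage of the image of an addition map of Chow varieties. The corresponding closed cone in $R_d$ is stable under $\Aut(\CC/K_i)$ and contains $F_i$. Hence $\codim\mathcal B\le\tau$.

By Bertini's theorem, there is a form $G$ of degree $d-j$ such that $S\cdot G$ is a variety with multiplicity one. The products $GH$ with $H\in R_j\setminus I_S(j)$ fill a projective linear subspace of dimension $h_S(j)-1\ge\tau$, so one of them lies in $\mathcal B$. Thus
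\[ S\cdot G+S\cdot H\ =\ A'+B' \]
with $A',B'$ effective of degrees $\deg A,\deg B$. One of $A',B'$ contains the variety $S\cdot G$. The other has degree at most $\deg(S\cdot H)=j\deg S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
If $n=1$, take $W=\P^N$. So assume $n\ge2$, that is, $r+2\le N$. Order the degrees so that $d_1\le\dots\le d_r$, and put $D=d_1\cdots d_r$.

The curves $C$ and varieties $W$ in the statement range over finitely many Chow varieties, so the tuples $(F_1,\dots,F_r)$ for which the theorem holds form a constructible set. It is therefore enough to treat a very general tuple. We may thus assume that its coefficients are algebraically independent, and that Theorem~\ref{thm:A}(a) holds for each $X_i=Z(F_1,\dots,F_i)$.

Put $\gamma=4N\cdot N!$, and let $k_0,k_1,\dots,k_r$ be the powers of $2$ determined by
\[ \tfrac12\lambda\gamma^{r+1}<k_0\le\lambda\gamma^{r+1},\qquad\quad 2Nk_i<d_i\le4Nk_i\quad(1\le i\le r). \]
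The hypothesis $d_1\ge\lambda^2\gamma^{2r+3}$ gives
\begin{equation}\label{eq:large}
d_1\ >\ 4Nk_0^2\ \ge\ 4Nr.
\end{equation}
In particular $k_0\le k_1\le\dots\le k_r$, so each of these numbers divides the next. Fix a curve $C\subseteq X$ with $\deg C\le\lambda D$.

\medskip\noindent
\emph{Step 1. If $2Nk<d_i$, then every $k$-hull of $C$ has dimension at least $r-i+2$.}

Let $K$ be the field given by Lemma~\ref{lem:hull}, and use the notation of Situation~\ref{sit}. Every variety $S\supseteq C$ satisfies
\begin{equation}\label{eq:tau}
h_S(2Nk)\ \ge\ h_C(2Nk)\ >\ \tau.
\end{equation}
Intersect the hull with $Z(F_i),\dots,Z(F_r)$ in turn, each time keeping one component that contains $C$. The variety to be cut by $F_l$ is defined over $K_l$, so by Lemma~\ref{lem:cut}(a) each of the $r-i+1$ cuts lowers the dimension. The last variety still contains $C$, and the assertion follows.

\medskip\noindent
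\emph{Step 2. A $k_0$-hull $W$ of $C$ has dimension $r+1$ and degree at most $k_0$.}

For $1\le i\le r$, Step 1 allows us to apply Lemma~\ref{lem:growth} to a $k_i$-hull with $m=r-i+2\le N-1$. This hull has the same Hilbert function as $C$ in degrees up to $k_i$, so
\[ h_C(k_i)\ \ge\ \frac1{N!}\Big(\frac{k_i}{k_{i-1}}\Big)^{r-i+2}h_C(k_{i-1}). \]
Multiplying these $r$ inequalities gives
\[ h_C(k_r)\ \ge\ \frac{(k_1\cdots k_r)\,k_r}{(N!)^r\,k_0^{r+1}}\,h_C(k_0)\ \ge\ \frac{Dk_r}{\gamma^r k_0^{r+1}}\,h_C(k_0). \]
On the other hand, counting sections on the normalization of $C$ gives $h_C(k_r)\le k_r\deg C+1\le2\lambda Dk_r$. Therefore
\[ h_W(k_0)\ =\ h_C(k_0)\ \le\ 2\lambda\gamma^rk_0^{r+1}\ <\ \frac{k_0^{r+2}}{N!}\ <\ \binom{k_0+r+2}{r+2}. \]
The right side is the number of monomials of degree $k_0$ on $\P^{r+2}$. So a general linear projection to $\P^{r+2}$ maps $W$ into a hypersurface of degree $k_0$. If $\dim W\ge r+2$, the image would be dense. Hence $\dim W=r+1$, by Step 1 with $i=1$. The image is then an irreducible hypersurface of degree $\deg W$, so $\deg W\le k_0$.

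\medskip\noindent
\emph{Step 3. For $0\le i\le r$, the set $S_i=W\cap Z(F_1,\dots,F_i)$ is a variety of dimension $r+1-i$ and degree $d_1\cdots d_i\deg W$.}

We induct on $i$, starting from $S_0=W$. Let $K$ be the field given by Lemma~\ref{lem:hull} for $W$. For $1\le i\le r$, the variety $S_{i-1}$ is defined over $K_i$, contains $C$, and has dimension at least two. By \eqref{eq:large} and \eqref{eq:tau}, Lemma~\ref{lem:cut} applies to it with $j=2Nk_0$. So the cycle $S_{i-1}\cdot F_i$ is defined, and we must show that it is a variety with multiplicity one.

If not, it is a sum of two nonzero effective cycles. By Lemma~\ref{lem:cut}(b), Step 2 and \eqref{eq:large}, it then has a component of degree at most
\[ 2Nk_0\deg S_{i-1}\ \le\ 2Nk_0^2\,d_1\cdots d_{i-1}\ <\ \tfrac12\,d_1\cdots d_i. \]
This component has positive dimension, so a linear section of it is a curve on $X_i$ of the same degree. But by Theorem~\ref{thm:A}(a) and \eqref{eq:large}, every curve on $X_i$ has degree at least
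\[ \prod_{l=1}^i(d_l-2N)\ \ge\ \Big(1-\frac{2Nr}{d_1}\Big)d_1\cdots d_i\ \ge\ \tfrac12\,d_1\cdots d_i. \]
This contradiction completes the induction.

\medskip
Finally, $S_r=X\cap W$ is an integral curve of degree $D\deg W$ that contains $C$, so it equals $C$. This proves Theorem~\ref{thm:B}, and the case $\lambda=1$ gives Theorem~\ref{thm:A}(b). \qed

\section{Complements and a question}\label{sec:complements}

\subsection{Covering degree and gonality}
Theorem~\ref{thm:A}(b) shows that $\cd_n(\ul d)=d_1\cdots d_r$ when all $d_i\ge N_0$. Together with Theorem~\ref{thm:covering}, this recovers \cite[Theorem 3.1]{CCZ}. The covering gonality bound \cite[Theorem B]{CCZ} is deduced from that result by a separate argument with multiplier ideals, which we do not revisit. That deduction uses the covering degree in dimension $n+1$, so the factors it yields for $i\ge2$ are $d_i-n$ rather than the stated $d_i-n+1$. Curves of multidegree $(d_1,2)$ with $d_1$ large, whose gonality is at most $d_1$, show that the adjustment is needed.

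\subsection{Divisibility}
Let $d=\min d_i$. By Theorem~\ref{thm:B}, on a general $X$ every curve of degree at most $\lfloor\sqrt{d/N_0}\rfloor\deg X$ has degree divisible by $\deg X$. This settles \cite[Question 6.6]{CCZ} for curves in that range. The method says nothing about curves of larger degree.

\subsection{The threshold}
We have not tried to optimize $N_0$, whose size comes from the product of the $r$ estimates in Step 2. The result of \cite{CY} for hypersurfaces and the discussion in \cite[\S6]{CCZ} suggest the following.

\begin{question}
Does Theorem~\ref{thm:A}(b) hold with a threshold independent of $r$? Is $d_i\ge2n$ enough?
\end{question}

\begin{thebibliography}{CCZ24}

\bibitem[Ben11]{Benoist} O.~Benoist, \emph{Le th\'eor\`eme de Bertini en famille}, Bull. Soc. Math. France \textbf{139} (2011), 555--569.

\bibitem[CCZ24]{CCZ} N.~Chen, B.~Church and J.~Zhao, \emph{Curves on complete intersections and measures of irrationality}, with an appendix by M.~Swaminathan, arXiv:2406.12101.

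\bibitem[CP99]{CP} M.~Chardin and P.~Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. \textbf{8} (1999), 471--481.

\bibitem[CY25]{CY} N.~Chen and D.~Yang, \emph{Subvarieties of low degree on general hypersurfaces}, arXiv:2510.11865.

\bibitem[GH85]{GH} P.~Griffiths and J.~Harris, \emph{On the Noether--Lefschetz theorem and some remarks on codimension-two cycles}, Math. Ann. \textbf{271} (1985), 31--51.

\bibitem[Har92]{Harris} J.~Harris, \emph{Algebraic Geometry: A First Course}, Graduate Texts in Mathematics 133, Springer, 1992.

\bibitem[Kol96]{Kollar} J.~Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer, 1996.

\bibitem[Otw04]{Otw} A.~Otwinowska, \emph{Sur les vari\'et\'es de Hodge}, arXiv:math/0401092.

\bibitem[Pau22]{Paulsen} M.~Paulsen, \emph{On the degree of algebraic cycles on hypersurfaces}, J. Reine Angew. Math. \textbf{790} (2022), 137--148.

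\bibitem[RY22]{RY} E.~Riedl and D.~Yang, \emph{Applications of a Grassmannian technique to hyperbolicity, Chow equivalency, and Seshadri constants}, J. Algebraic Geom. \textbf{31} (2022), 1--12.

\bibitem[Wal20]{Walsh} M.~N.~Walsh, \emph{The polynomial method over varieties}, Invent. Math. \textbf{222} (2020), 469--512.

\bibitem[Wu90]{Wu} X.~Wu, \emph{On a conjecture of Griffiths--Harris generalizing the Noether--Lefschetz theorem}, Duke Math. J. \textbf{60} (1990), 465--472.

\end{thebibliography}

\end{document}
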